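\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mainprop}[main]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{ques*}{Question}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\dif}{\operatorname{d}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{The Dimensions of Non-formal Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
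\subjclass[2020]{55P62 (Primary), 57T15, 57T20 (Secondary)}
\keywords{homogeneous space, non-formal manifold, irreducibility}

\begin{document}

\begin{abstract}
By a theorem of Amann, irreducible non-formal simply-connected compact homogeneous spaces occur in all dimensions $d\geq 72$.

We determine the exact range. An example which is not homotopy equivalent to a product exists if and only if $d=7$ or $d\geq 9$. If the transitive group is also required to be simple, as it is in Amann's construction, an example exists if and only if $d\in\{19,21,23\}$ or $d\geq 25$.
\end{abstract}

\maketitle

\section*{Introduction}

The rational homotopy type of a compact homogeneous space $G/H$ is encoded in the restriction map $H^*(\B G)\to H^*(\B H)$. In the most familiar cases, such as symmetric spaces or pairs of equal rank, it can be recovered from the cohomology ring of $G/H$ alone. This article locates the dimensions in which that can fail.

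\begin{ques*}
For which $d$ is there an irreducible non-formal homogeneous space of dimension $d$?
\end{ques*}

We use the following terminology.

\begin{defi*}
A simply-connected space is \emph{formal} if its minimal Sullivan model is also a model of its cohomology algebra with zero differential. It is \emph{irreducible} if it is not homotopy equivalent to a product of two non-contractible spaces. It is \emph{rationally irreducible} if its rationalisation is irreducible.
\end{defi*}

Classical non-formal examples, among them the $19$-dimensional space $\SU(6)/(\SU(3)\times\SU(3))$, can be found in \cite[Chapter XI]{GHV}. Further families appear in \cite{KT,Ama,Ste}. Amann \cite[Theorem E]{Ama} gave irreducible examples for all $d\geq 72$, and for several values between $47$ and $70$. The word ``irreducible'' is not defined there, but the spaces in his proof are all quotients of the simple group $\SU(N)$. We therefore answer the question both with and without the requirement that $G$ be simple. For simple groups we know of no earlier improvement of the bound $72$.

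For other groups more is known. The $7$-manifold $\SU(2)^3/T^2$ is non-formal (see \cite[Example 2.91]{FOT} and \cite{Her}). The non-formal Sasakian manifolds of Biswas, Fern\'andez, Mu\~noz and Tralle \cite{BFMT} are of the form $\SU(2)^{s+1}/T^s$ and fill all odd dimensions $d\geq 7$. Products with spheres give reducible examples for all $d\geq 9$.

\vspace{3mm}

We need two new tools. The first one detects irreducibility, even for spaces which split rationally.

\begin{mainprop}\label{propA}
Let $H\subseteq\SU(n)$ be closed and connected, with commutator subgroup $K\times K'$ embedded blockwise. Assume one of the following.
\begin{itemize}
\item[(a)] $K=\SU(m)$ with $1\leq m\leq 4$ and $n\geq\max(5,m+3)$, and $K'$ is a product of blocks $\SU(n_i)$ with $n_i\leq m$.
\item[(b)] $n=7$, $K=\Sp(2)\subseteq\SU(4)$ and $K'=\SU(2)$.
\end{itemize}
Then $\SU(n)/H$ is irreducible.
\end{mainprop}

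The second one excludes small dimensions. Its proof works with the degrees of the invariant polynomials and needs no classification of subgroups.

\begin{main}\label{theoB}
Let $G$ be simple and $H\subseteq G$ closed and connected. If $\dim G/H\leq 18$ or $\dim G/H\in\{20,22,24\}$, then $G/H$ is formal.
\end{main}

These turn out to be the only exceptions.

\begin{main}\label{theoC}
The following conditions on $d$ are equivalent.
\begin{itemize}
\item[(i)] Some compact simple Lie group acts transitively on a non-formal simply-connected $d$-manifold.
\item[(ii)] Some compact simple Lie group acts transitively on an irreducible non-formal simply-connected $d$-manifold.
\item[(iii)] $d\in\{19,21,23\}$ or $d\geq 25$.
\end{itemize}
For $d\neq 26$ the group can be taken to be special unitary.
\end{main}

At the end of \cite[Section 2]{Ama} it is asked which dimensions contain irreducible non-formal rationally elliptic manifolds. Admitting arbitrary groups, we settle this as well.

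\begin{main}\label{theoD}
An irreducible non-formal simply-connected compact homogeneous space of dimension $d$ exists if and only if $d=7$ or $d\geq 9$. It can be chosen rationally irreducible if and only if, in addition, $d\neq 10$.

For $d\leq 6$ and $d=8$, all simply-connected closed rationally elliptic $d$-manifolds are formal.
\end{main}

The last assertion is a quick consequence of known results. What is new in theorem \ref{theoD} is the irreducibility, above all in dimension $10$.

\vspace{3mm}

Our reference for Sullivan models is \cite{FHT}. A simply-connected compact homogeneous space can always be written as $G/H$ as in the following convention, and passing to this form preserves simplicity of the group.

\textbf{Throughout, $G$ is a compact simply-connected Lie group and $H$ is a closed connected subgroup. Coefficients are rational unless indicated.}

\vspace{3mm}

\noindent\textbf{Structure of the article.} Section \ref{sec1} collects criteria for non-formality and proves proposition \ref{propA}. In section \ref{sec2} we construct the spaces of theorem \ref{theoC}, using three examples computed in the appendix. Theorem \ref{theoB} is proved in section \ref{sec3} and theorem \ref{theoD} in section \ref{sec4}.

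\section{Construction principles}\label{sec1}

A class of cohomological degree $2k$ is said to have \emph{weight} $k$. The weights of the polynomial generators of $H^*(\B G)$ are the \emph{degrees} of $G$, and likewise for $H$. The degree $1$ occurs once for each dimension of the centre, and the degree $2$ once for each simple factor.

The Cartan model of $G/H$ is $H^*(\B H)\otimes\Lambda(v_1,\dots,v_{\rk G})$, where the $\dif v_j$ are the restrictions of the generators of $H^*(\B G)$. Let $I\subseteq H^*(\B H)$ be the ideal they generate. It has finite codimension. The following criterion is classical; see \cite[Theorem 12.2]{Oni}.

\begin{lemma}\label{crit}
The space $G/H$ is formal if and only if $I$ can be generated by $\rk H$ homogeneous elements.
\end{lemma}

If some $\dif v_j$ is indecomposable, we may use it as a polynomial generator and cancel it against $v_j$. This lowers both the number of variables and the minimal number of generators of the ideal by one. Repeating this step, we reach the minimal model
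\begin{align}\label{model}
\qq[y_1,\dots,y_s]\otimes\Lambda(v_1,\dots,v_{s+c}),\qquad \dif v_j=g_j,
\end{align}
where $c=\rk G-\rk H$ and the $g_j$ are decomposable polynomials, possibly zero. Let $y_i$ have weight $a_i$ and $v_j$ have degree $2b_j-1$, so that $g_j$ has weight $b_j$. Order these numbers as $a_1\geq\dots\geq a_s$ and $b_1\geq\dots\geq b_{s+c}$. We record three facts.

\begin{itemize}
\item[(M1)] The $b_j$ form a sublist of the degrees of $G$. Deleting them from that list and adding the $a_i$ gives the degrees of $H$.
\item[(M2)] $G/H$ is formal if and only if the ideal $(g_1,\dots,g_{s+c})$ can be generated by $s$ elements. In particular, non-formality implies $s\geq 2$ and $c\geq 1$.
\item[(M3)] We have $b_i\geq 2a_i$ for $i\leq s$, and the dimension is
\[
d=\sum_{i\leq s}2(b_i-a_i)+\sum_{j>s}(2b_j-1).
\]
In particular, $d\equiv c \pmod 2$.
\end{itemize}

For the inequality in (M3), set $y_{i+1}=\dots=y_s=0$. By finite codimension at least $i$ of the $g_j$ remain non-zero, and each of these has weight at least $2a_i$. By Friedlander and Halperin \cite{FH}, (M3) holds for every simply-connected rationally elliptic space whose minimal model has generators of degrees $2a_i$ and $2b_j-1$.

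\vspace{3mm}

Our main supply of non-formal spaces is Amann's circle bundle construction \cite[Proposition A and Theorem B]{Ama}. We include a short proof of the case we need.

\begin{lemma}\label{circle}
Let $n=n_1+\dots+n_t$ with $t\geq 2$, and suppose that
\[
N:=\binom n2-\sum_i\binom{n_i}2\geq 2n-1.
\]
Let $H$ be the identity component of the kernel of the character $\prod_i(\det A_i)^i$ of $L=\mathbf S(\U(n_1)\times\dots\times\U(n_t))$. Then $\SU(n)/H$ and $\SU(n+1)/H$ are non-formal. Their dimensions are $2N+1$ and $2(N+n+1)$.
\end{lemma}

\begin{proof}
The flag manifold $F=\SU(n)/L$ has complex dimension $N$ and no odd cohomology. The exponents in the character are strictly increasing. So the Euler class $e$ of the circle bundle $\SU(n)/H\to F$ is a non-zero multiple of a K\"ahler class. By the Gysin sequence and the Hard Lefschetz theorem,
\[
H^{2j-1}(\SU(n)/H)\cong\ker\big(e\colon H^{2j-2}(F)\to H^{2j}(F)\big)=0\quad\text{for } j\leq n,
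\]
because $2j-2<N$.

Suppose $\SU(n)/H$ is formal. Index the odd generators of the Cartan model so that $\dif v_j$ is the restricted Chern class $c_j$, for $2\leq j\leq n$. Since $\rk H=n-2$, lemma \ref{crit} yields a relation $\dif v_j=\sum_{i<j}r_i\dif v_i$ with $r_i\in H^{>0}(\B H)$. The cocycle $v_j-\sum r_iv_i$ is not exact, as all coboundaries lie in the ideal generated by $H^{>0}(\B H)$. It has degree $2j-1$, a contradiction.

The class $c_{n+1}$ restricts to zero on $\SU(n)$. Hence replacing $\SU(n)$ by $\SU(n+1)$ does not change $I$, and it adds $2n+1$ to the dimension.
\end{proof}

We turn to irreducibility.

\begin{lemma}\label{factor}
Let $M\simeq X\times Y$ be a simply-connected closed manifold. For every prime $p$, the top non-zero degrees of $H^*(Y;\ff_p)$ and $H^*(Y;\qq)$ agree. If $Y$ is not contractible, it has a non-zero rational homotopy group of odd degree. In particular, $M$ is irreducible if it is rationally irreducible.
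\end{lemma}

\begin{proof}
Over every field the top degrees of $X$ and $Y$ add up to $\dim M$. Neither can decrease in passing from $\qq$ to $\ff_p$, so neither changes. If $Y$ has no odd rational homotopy, then $H^*(Y;\qq)$ is a polynomial ring of finite dimension, so it equals $\qq$. Then $Y$ is acyclic modulo every prime, and hence contractible.
\end{proof}

The next proof uses the classical device of linking generators by Steenrod operations. We apply it to a factor of the loop space.

\begin{proof}[\textsc{Proof of proposition \ref{propA}}]
Set
\[
M=\SU(n)/H,\qquad \tilde M=\SU(n)/(K\times K'),\qquad W=\SU(n)/K.
\]
The space $\tilde M$ is $2$-connected and is a torus bundle over $M$, so it is the $2$-connected cover of $M$. Let $J=\{m,\dots,n-1\}$ in case (a) and $J=\{2,4,5,6\}$ in case (b).

\emph{Step 1: the space $W$.} The map $H^*(\B\SU(n);\zz)\to H^*(\B K;\zz)$ is onto, and its kernel is generated by the $c_{i+1}$ with $i\in J$. Thus $H^*(W;\zz)$ is the exterior subalgebra of $H^*(\SU(n);\zz)$ on the standard generators $x_{2i+1}$ with $i\in J$. In the cohomology of $\SU(n)$ modulo $p$ we have \cite{BS}
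\begin{align}\label{steen}
P^kx_{2i+1}=\binom ik x_{2j+1},\qquad j=i+k(p-1),
\end{align}
where $P^k$ means $Sq^{2k}$ if $p=2$. If $i,j\in J$, the same formula holds in $W$. We then call $i$ and $j$ \emph{linked}, and write $i\sim j$, provided that $p\nmid\binom ik$.

Let $\xi_i\in H^{2i}(\Omega W;\zz)$ be the cohomology suspension of $x_{2i+1}$. For every $p$, the $E_2$-term of the Eilenberg--Moore spectral sequence for $H^*(\Omega W;\ff_p)$ is a divided power algebra on the $\xi_i$. It lies in even total degrees, so the sequence collapses. Hence $H^*(\Omega W;\zz)$ is torsion-free, and $\xi_i\neq 0$ modulo every prime. Moreover $H_*(\Omega W;\qq)=\qq[\beta_i\mid i\in J]$, where $\beta_i$ is the Hurewicz image of a generator of $\pi_{2i}(\Omega W)\otimes\qq$.

\emph{Step 2: the loop space splits.} Consider the principal $K'$-bundle $q\colon W\to\tilde M$. Every block of $K'$ is conjugate in $\SU(n)$ to a subgroup of $K$. Join the conjugating elements to the identity by paths. This deforms the inclusion $K'\to\SU(n)$, which is the pointwise product of the block inclusions, to a map into $K$. So the fibre inclusion $K'\to W$ is null-homotopic, and
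\[
\Omega\tilde M\simeq\Omega W\times K'.
\]
In particular, $\Omega q$ has a left homotopy inverse $r$. Also, $q$ is an isomorphism on odd rational homotopy groups. These are one-dimensional in the degrees $2i+1$ with $i\in J$, and zero otherwise.

\emph{Step 3: linked indices belong to the same factor.} Suppose $M\simeq X\times Y$ with neither factor contractible. Then $\tilde M\simeq\tilde X\times\tilde Y$ for the $2$-connected covers. Let $\epsilon$ be the self-map of $\tilde M$ which projects onto $\tilde X$. It acts on $\pi_{2i+1}(\tilde M)\otimes\qq$ by a scalar $\epsilon_i\in\{0,1\}$. By lemma \ref{factor}, both values occur.

Put $\theta=r\circ\Omega\epsilon\circ\Omega q$. The ring homomorphism $(\Omega\epsilon)_*$ multiplies $(\Omega q)_*\beta_i$ by $\epsilon_i$. Therefore $\theta_*$ is the ring endomorphism of $H_*(\Omega W;\qq)$ given by $\beta_i\mapsto\epsilon_i\beta_i$. Being a suspension, $\xi_i$ vanishes on decomposable elements of this ring. It follows that $\theta^*\xi_i=\epsilon_i\xi_i$ rationally, and then integrally, as there is no torsion.

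If $i\sim j$ at the prime $p$, we apply $\theta^*$ to $P^k\xi_i=\binom ik\xi_j\neq 0$. This gives $\epsilon_i\equiv\epsilon_j \pmod p$, and so $\epsilon_i=\epsilon_j$.

\emph{Step 4: the set $J$ is connected by links.} This will contradict step 3. We have
\begin{gather*}
1\sim 2,\quad 3\sim 4,\quad 5\sim 6\quad(p=2,\ k=1),\qquad 3\sim 5\quad(p=2,\ k=2),\\
2\sim 4,\quad 4\sim 6\quad(p=3,\ k=1).
\end{gather*}
These links connect $J$ in case (b). In case (a) they connect $J\cap\{1,\dots,6\}$, since $n\geq\max(5,m+3)$.

Now let $j\in J$ with $j\geq 7$. There is a prime $p\leq j-3$ which does not divide $j+1$. Indeed, if $j+1$ is odd, take $p=2$. If $j+1=2h$, take a prime divisor of whichever of $h-1$, $h-2$ is odd. Then $i=j-p+1$ satisfies $m\leq 4\leq i<j$ and $p\nmid i$. So $i\sim j$, and induction on $j$ completes the proof.
\end{proof}

\section{Non-formal quotients of simple groups in every possible dimension}\label{sec2}

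\begin{proof}[\textsc{Proof of theorem \ref{theoC}}]
Clearly (ii) implies (i). Theorem \ref{theoB}, proved in the next section, shows that (i) implies (iii). We show that (iii) implies (ii).

Consider the pairs $(n,k)$ with $k\geq 0$ in the following table, and put $N=\binom n2-k$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
n&k&N&N+n+1\\ \hline
5&\leq 1&9,\,10&15,\,16\\
6&\leq 4&11,\dots,15&18,\dots,22\\
\geq 7&\leq n-1&\binom{n-1}2,\dots,\binom n2&\binom n2+2,\dots,\binom{n+1}2+1
\end{array}
\]
In every row $N\geq 2n-1$. For each pair we choose a partition of $n$ with $\sum\binom{n_i}2=k$ as follows.
\begin{itemize}
\item If $k\leq n-2$, write $k=3\alpha+\beta$ with $0\leq\beta\leq 2$. Take $\alpha$ parts equal to $3$ and $\beta$ parts equal to $2$. They add up to $k+\beta\leq n$.
\item If $k=n-1$, then $k\geq 6$. Write $k-6=3\alpha+\beta$ with $0\leq\beta\leq 2$, and take one part equal to $4$ in addition to the $\alpha$ parts $3$ and the $\beta$ parts $2$. They add up to $k-2+\beta\leq n$.
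\end{itemize}
All remaining parts equal $1$. The largest part $m$ always satisfies $m\leq\min(4,n-3)$.

Let $H$ be the group of lemma \ref{circle}. Its commutator subgroup is $\prod\SU(n_i)$. Thus $\SU(n)/H$ and $\SU(n+1)/H$ are non-formal, and they are irreducible by proposition \ref{propA}(a).

The third column of the table contains all integers from $9$ on. So the spaces $\SU(n)/H$ realise all odd $d\geq 19$. The fourth column contains all integers from $15$ on except $17$. So the spaces $\SU(n+1)/H$ realise all even $d\geq 30$ except $34$. The remaining dimensions $26$, $28$ and $34$ are supplied by examples \ref{ex26}, \ref{ex28} and \ref{ex34}.
\end{proof}

\section{Proof of theorem B and formality in small dimensions}\label{sec3}

Recall the degrees of the simple groups:
\begin{gather*}
A_l\colon 2,3,\dots,l+1;\qquad B_l,C_l\colon 2,4,\dots,2l;\qquad D_l\colon 2,4,\dots,2l-2,l;\\
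G_2\colon 2,6;\qquad F_4\colon 2,6,8,12;\qquad E_6\colon 2,5,6,8,9,12;\\
E_7\colon 2,6,8,10,12,14,18;\qquad E_8\colon 2,8,12,14,18,20,24,30.
\end{gather*}
Here $l\geq 4$ in type $D_l$. The degree $3$ occurs only in type $A$. The degree $4$ is repeated only in type $D_4$. A simple group which has the degree $7$ also has the degree $4$.

Call $d$ \emph{admissible} if $d\in\{19,21,23\}$ or $d\geq 25$. We first treat tori, and then one family for which counting degrees is not enough.

\begin{lemma}\label{torus}
Let $G$ be simple and $H$ a torus. If $G/H$ is non-formal, its dimension is admissible.
\end{lemma}

\begin{proof}
By (M2) we have $2\leq\rk H<\rk G$. Suppose that $\rk H=2$ and that the degrees of $G$ are distinct. The Killing form restricts to a definite, hence irreducible, binary quadratic form $q$. Among the restricted generators of $H^*(\B G)$ not divisible by $q$, let $g$ have the least weight $k$. Then $q,g$ is a regular sequence, and the quotient by it has Hilbert series $(1+t)(1+t+\dots+t^{k-1})$. So $(q,g)$ contains all forms of weight greater than $k$. Hence $I=(q,g)$, and $G/H$ is formal.

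This excludes $\rk G=3$. For $G=\SU(5)$ it leaves only $\rk H=3$, where $d=21$. Every other simple group of rank at least $4$ has at least $24$ roots, and then $d\geq 25$.
\end{proof}

The next lemma uses eigenvectors of Coxeter elements, which were applied to formality questions by St\c{e}pie\'n \cite{Ste}.

\begin{lemma}\label{five}
If $H\subseteq\SU(5)$ has the degrees $1,2,2$, then $\SU(5)/H$ is formal.
\end{lemma}

\begin{proof}
Up to conjugacy, the Lie algebra of a maximal torus of $H$ is given by equations $\sum x_i=0$ and $\sum\lambda_ix_i=0$ in the diagonal entries. The $\lambda_i$ are integers, not all equal.

At a non-zero complex point with $c_1=\dots=c_4=0$, the $x_i$ are a common multiple of the five fifth roots of unity, in some order. Since $1+z+\dots+z^4$ is irreducible over $\qq$, we have $\sum\lambda_ix_i\neq 0$ at such a point. So the restrictions of $c_2,c_3,c_4$ have no common non-trivial zero, and they form a regular sequence in $H^*(\B H)$. The quotient has Hilbert series
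\[
\frac{(1-t^2)(1-t^3)(1-t^4)}{(1-t)(1-t^2)^2},
\]
a polynomial of degree $4$. Hence $c_5$ restricts into the ideal generated by the other three classes, and lemma \ref{crit} applies.
\end{proof}

\begin{proof}[\textsc{Proof of theorem \ref{theoB}}]
Assume that $G/H$ is non-formal and that its dimension $d$ is not admissible. By lemma \ref{torus}, $H$ is non-abelian. We use the model \eqref{model}, in which $s\geq 2$ and $c\geq 1$.

The Killing form of $G$ is non-zero on $[\mathfrak h,\mathfrak h]$, whereas products of linear invariants of $H$ vanish there. So the only generator of $H^*(\B G)$ of weight $2$ restricts to an indecomposable element and is cancelled. Thus all $b_j\geq 3$. We shall often use the following consequence of (M3): for $i\leq s$, the term $2(b_i-a_i)$ is at least $4$ if $b_i\geq 4$, and at least $6$ if $b_i\geq 5$.

\emph{Case 1: $b_{s+c}\geq 4$.} If $G$ is not of type $D_4$, then $b_j\geq 5$ for $j<s+c$. Hence $d\geq 12+7+9(c-1)$. So either $c=1$ and $d\geq 19$ is odd, or $d\geq 28$. In both cases $d$ is admissible.

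If $G$ is of type $D_4$, then $b=(6,4,4)$, $s=2$ and $c=1$. The number $d$ is odd and at least $17$, with equality only for $a=(3,2)$. But then $g_2$ and $g_3$ are both multiples of $y_2^2$, and $G/H$ is formal by (M2).

\emph{Case 2: $b_{s+c}=3$.} Now $G=\SU(k)$ for some $k$, and the $b_j$ are distinct.

If $c\geq 2$, then $b_s\geq 5$ and $d\geq 6s+5+7+9(c-2)\geq 24$. So $d=24$. Equality forces $s=c=2$, $b_3=4$ and $b_1-a_1=b_2-a_2=3$. Since $b_i\geq 2a_i$, we get $b=(6,5,4,3)$ and $a=(3,2)$.

If $c=1$, then $d$ is odd, so $d\leq 17$. From $d\geq 6(s-1)+4+5$ we obtain $s=2$. By (M2) none of the three relations is redundant. In particular $g_3$ is a non-zero decomposable element of weight $3$, which forces $a_2=1$. Now
\[
d=2(b_1-a_1)+2(b_2-1)+5\leq 17
\]
gives $b_2=4$ and $b_1-a_1=3$. So $(b_1,a_1)$ is $(5,2)$ or $(6,3)$.

In all three remaining situations, (M1) shows that $4$ is not a degree of $H$. Then $7$ is not a degree of $H$ either. As $7$ is not among the $b_j$, (M1) yields $k\leq 6$. We are left with four possibilities.
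\[
\begin{array}{c|c|c|c}
b&a&G&\text{degrees of }H\\ \hline
(5,4,3)&(2,1)&\SU(5)&1,2,2\\
(5,4,3)&(2,1)&\SU(6)&1,2,2,6\\
(6,4,3)&(3,1)&\SU(6)&1,2,3,5\\
(6,5,4,3)&(3,2)&\SU(6)&2,2,3
\end{array}
\]
The first row is formal by lemma \ref{five}. In the second row $H$ has a factor $G_2$, but $G_2$ has no non-trivial representation of dimension $6$. The third row would require a simple group with the degrees $2,3,5$, and there is none.

In the last row $\mathfrak h=\mathfrak{su}(3)\oplus\mathfrak{su}(2)$. Nothing is cancelled in weight $3$, so $c_3$ restricts to a decomposable element. This element is zero, because $H^2(\B H)=0$. Thus the cubic form $\operatorname{tr}X^3$ of the representation $\mathbb C^6$ vanishes on $\mathfrak{su}(3)$. The non-trivial irreducible representations of $\mathfrak{su}(3)$ of dimension at most $6$ are the standard one $V$ and $V^*$, $\Sym^2V$, $\Sym^2V^*$. Their cubic forms are $1,-1,7,-7$ times that of $V$. Hence $\mathbb C^6=V\oplus V^*$. The commutant of this representation is abelian and cannot contain $\mathfrak{su}(2)$. This is the final contradiction.
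\end{proof}

\begin{rem}
The list of non-formal spaces in \cite[Example 1]{KT} includes the quotients of $\SO(n^2-1)$ by the adjoint image of $\SU(n)$ for $n\geq 3$. The first member has dimension $20$ and has to be omitted. There the first Pontryagin class cancels $c_2$, so $s\leq 1$ and the space is formal by (M2).
\end{rem}

\section{Proof of theorem D and quotients of products of three-spheres}\label{sec4}

Let $x_1,\dots,x_s$ be a basis of the character lattice $H^2(\B T^s;\zz)$. Consider a list of characters $l_1,\dots,l_{s+c}$ with $c\geq 1$, beginning with
\[
x_1,\ \dots,\ x_s,\ x_1+\dots+x_s.
\]
It defines an embedding of $T^s$ into the diagonal torus of $\SU(2)^{s+c}$. The quotient $M=\SU(2)^{s+c}/T^s$ has dimension $2s+3c$. Its minimal model is \eqref{model} with $y_i=x_i$ and $g_j=l_j^2$. For $s\geq 2$ the first $s+1$ squares are linearly independent, so $M$ is non-formal by (M2). For $c=1$ these are the examples of \cite{BFMT}.

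\begin{lemma}\label{three}
In any rational product decomposition of $M$, one factor has rational homotopy in degree $3$ only.
\end{lemma}

\begin{proof}
A decomposition gives $H^2(M)=U_1\oplus U_2$. By the K\"unneth theorem, the kernel of $\Sym^2H^2(M)\to H^4(M)$ lies in $\Sym^2U_1\oplus\Sym^2U_2$. It contains $l_j^2$, so each $l_j$ lies in $U_1$ or in $U_2$. In particular the basis $x_1,\dots,x_s$ is divided between the two summands. The summand containing $x_1+\dots+x_s$ must then be all of $H^2(M)$. The lemma follows, as $M$ has rational homotopy in degrees $2$ and $3$ only.
\end{proof}

In dimension $10$ such a factor exists rationally. It is ruled out at the prime $3$.

\begin{lemma}\label{ten}
The manifold $M=\SU(2)^4/T^2$ defined by the characters $x_1$, $x_2$, $x_1+x_2$, $x_1-x_2$ is irreducible.
\end{lemma}

\begin{proof}
We have $\dim H^3(M;\qq)=1$. By lemmas \ref{three} and \ref{factor}, a non-trivial decomposition would have a factor which is a rational $3$-sphere and whose cohomology modulo $3$ has top degree $3$. It therefore suffices to show that $P^1$ is injective on $H^3(M;\ff_3)$. All coefficients in this proof are $\ff_3$.

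Up to homotopy, $M$ is the fibre product over $\B T^2$ of the sphere bundles of the four vector bundles $L_j\oplus L_j^{-1}$, where $c_1(L_j)=l_j$. Let $D\simeq\B T^2$ be the fibrewise cone on $M$. The four Thom classes pull back to a basis $u_1,\dots,u_4$ of $H^4(D,M)$. The class $u_j$ maps to $-l_j^2\in H^4(D)$, and
\[
P^1u_j=2l_j^2u_j,\qquad l_k^2u_j=-u_ju_k=l_j^2u_k.
\]
Up to scalars, the only linear relation among the $l_j^2$ is $\sum l_j^2=0$. As $H^3(D)=0$, the group $H^3(M)$ is spanned by a class $w$ with $\delta w=\sum u_j$. Thus $\delta P^1w=2\sum l_j^2u_j$. We show that this is non-zero.

In the Serre spectral sequence of $(D,M)\to\B T^2$, the rows are given by $\tilde H^{q-1}(\SU(2)^4)$, and the two lowest ones are $q=4$ and $q=7$. So the kernel of the multiplication map
\[
\mu\colon H^4(\B T^2)\otimes\langle u_1,\dots,u_4\rangle\to H^8(D,M)
\]
is the image of the differential on $E_4^{0,7}$. It has dimension at most $\dim H^6(\SU(2)^4)=6$.

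For every antisymmetric $4\times4$-matrix $\omega$, the element $\sum_{j,k}\omega_{jk}l_k^2\otimes u_j$ lies in $\ker\mu$. It vanishes only if every row of $\omega$ is constant, that is, only if $\omega=0$. By dimension, these elements exhaust $\ker\mu$. If $\sum l_j^2\otimes u_j$ were one of them, every row of $\omega-\operatorname{id}$ would be constant. Then $\omega_{jk}=-1$ for all $j\neq k$, contradicting antisymmetry. Hence $P^1w\neq 0$.
\end{proof}

\begin{proof}[\textsc{Proof of theorem \ref{theoD}}]
Take $c=1$ and $s\geq 2$, or take $c=2$, $s\geq 3$ and $l_{s+2}=x_1+x_2$. In both cases the $l_j^2$ are linearly independent, so $H^3(M)=0$. By lemma \ref{three}, $M$ is rationally irreducible, and by lemma \ref{factor} it is irreducible. This covers all odd $d\geq 7$ and all even $d\geq 12$. Lemma \ref{ten} covers $d=10$.

For the converse, note that (M3) gives $d\geq 2s+3c$ and $d\equiv c\pmod 2$.

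A non-formal homogeneous space of dimension $10$ has $s\geq 2$ and $c\geq 1$. So $s=c=2$, $a=(1,1)$ and $b=(2,2,2,2)$. Four binary quadratic forms are linearly dependent. Hence the minimal model splits off a model of $\s^3$.

Simply-connected closed manifolds of dimension at most $6$ are formal \cite{NM}. So are rationally elliptic spaces with $c=0$ \cite{Hal}. An elliptic $8$-manifold with $c>0$ has $c=2$ and $s\leq 1$. By (M3) the generators of its minimal model have the degrees $3,5$ or $2,3,3,3$; compare \cite[Lemma 5.1]{Her}. It is then rationally $\s^3\times\s^5$ or $\s^2\times\s^3\times\s^3$, and so it is formal.
\end{proof}

\appendix
\section{Three computational examples}

In each example below, $H^*(\B H)/I$ is a polynomial ring in two variables modulo three decomposable relations, none of which is redundant. By (M2) the space is non-formal.

For $H\subseteq\SU(n)$, the ideal $I$ is generated by the coefficients of $P(t)-t^n$. Here $P$ is the monic polynomial whose roots are the weights of $H$ on $\mathbb C^n$.

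\begin{ex}[$d=26$]\label{ex26}
Let $T^2\subseteq\Spin(8)$ be the torus which rotates four orthogonal planes by the angles $x,x,x,y$, and let $M=\Spin(8)/T^2$. The Pontryagin and Euler classes restrict to
\[
p_1=3x^2+y^2,\quad p_2=3x^4+3x^2y^2,\quad p_3=x^6+3x^4y^2,\quad e=x^3y.
\]
Modulo $p_1$ we have $p_2=-6x^4$, and $x^4,x^3y$ are linearly independent. Hence
\[
I=(3x^2+y^2,\ x^4,\ x^3y)
\]
needs three generators. We also see that $H^7(M)=0$.

Suppose $M\simeq X\times Y$ with neither factor contractible, and let $X$ carry the one-dimensional group $\pi_3(M)\otimes\qq$. Then the quadratic relation $3x^2+y^2$ lies in $\Sym^2H^2(X)$. It is non-degenerate, so $H^2(Y)=0$. Thus $\pi_2(Y)$ is a finite summand of $\zz^2$, and it vanishes. The remaining rational homotopy of $M$ lies in degrees $7$ and $11$. Since $H^7(M)=0$, lemma \ref{factor} shows that $Y$ is a rational $11$-sphere.

Passing to $2$-connected covers gives $\Spin(8)\simeq\tilde X\times Y$. The group $H^{11}(\Spin(8);\ff_5)$ is one-dimensional and comes from $Y$, so $H^{11}(\tilde X;\ff_5)=0$. As $\Spin(8)$ has no $5$-torsion, $H^3(\Spin(8);\ff_5)$ comes from $\tilde X$. So $P^1$ vanishes on it. However, the classes $x_3$ and $x_{11}$ of $\SU(8)$ pull back to non-zero classes modulo $5$, namely to the suspensions of $-p_1$ and $-p_3$. By \eqref{steen} we have $P^1x_3=x_{11}$, a contradiction. Thus $M$ is irreducible.
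\end{ex}

\begin{ex}[$d=28$]\label{ex28}
Let $H\subseteq\SU(6)$ be the $7$-dimensional group of all matrices
\[
\diag(zA,\ z^{-1}B,\ z^2,\ z^{-2}),\qquad A,B\in\SU(2),\ z\in\s^1.
\]
Then $H^*(\B H)=\qq[x,u,v]$ with weights $1,2,2$, where
\[
P(t)=(t^2-2xt+u)(t^2+2xt+v)(t^2-4x^2).
\]
The coefficient of $t^4$ gives the relation $u+v=8x^2$. Substituting $u=4x^2+y$ and $v=4x^2-y$, we find
\[
P(t)-t^6=4xy\,t^3-y^2t^2-16x^3y\,t+4x^2y^2-64x^6.
\]
Therefore
\[
H^*(\B H)/I=\qq[x,y]/(xy,\ y^2,\ x^6).
\]
The space $\SU(6)/H$ is irreducible by proposition \ref{propA}(a) with $m=2$.
\end{ex}

\begin{ex}[$d=34$]\label{ex34}
Let $H\subseteq\SU(7)$ be the $14$-dimensional group of all matrices
\[
\diag(zA,\ z^{-2}B,\ 1),\qquad A\in\Sp(2),\ B\in\SU(2),\ z\in\s^1.
\]
Then $H^*(\B H)=\qq[x,p,q,v]$ with weights $1,2,4,2$. Drop the zero weight and substitute $t=w+x$; neither step changes $I$. For a suitable choice of the generators, $I$ is then generated by the coefficients of
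\[
(w^4+pw^2+q)(w^2+6xw+v)-(w+x)^6.
\]
The relations are
\[
p+v=15x^2,\quad 3xp=10x^3,\quad pv+q=15x^4,\quad xq=x^5,\quad qv=x^6.
\]
Put $y=p-\frac{10}3x^2$. The first three relations become
\[
v=\tfrac{35}3x^2-y,\qquad xy=0,\qquad q=y^2-\tfrac{215}9x^4.
\]
The fourth then reads $x^5=0$, and the fifth reads $y^3=0$. Therefore
\[
H^*(\B H)/I=\qq[x,y]/(xy,\ x^5,\ y^3).
\]
The space $\SU(7)/H$ is irreducible by proposition \ref{propA}(b).
\end{ex}

\end{document}
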